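\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title{Exact clustering threshold for nearly neutral inertial particles\\ in smooth random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The critical Stokes number below which inertial particles form fractal clusters is determined exactly in the limit where the particle density approaches that of the fluid. The carrier flow is smooth, incompressible and statistically homogeneous, in any dimension $d\ge2$. It is either renewed periodically or white in time. Neither isotropy nor a small Kubo number is required.

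The critical friction time is the inverse of the growth rate of the mean area of material hypersurfaces, for heavy and for light particles alike. In the Kraichnan flow with Lyapunov exponent $\lambda$ it equals $d/[(d+1)\lambda]$. The heuristic sufficient condition for clustering proposed by Bec (2005) is shown to fail in every two-dimensional flow of the class considered.

The departure of the Lyapunov dimension from $d$ is also obtained. Around the threshold it is proportional to $|\eps|^\alpha$, where $\eps$ is the density contrast and $\alpha$ is fixed by the generalised Lyapunov exponents of the fluid. Its sign is that of $\cot(\pi\alpha/2)$. All these results are proved.
\end{abstract}

\section{Introduction}

Droplets, grains and bubbles carried by an incompressible flow do not stay uniformly mixed. Viscous drag contracts volumes in their position--velocity phase space, and they gather on a moving attractor. Bec (2003, 2005) proposed to classify the resulting patterns by the Lyapunov dimension $d_L$ of this attractor. Fractal clustering in the $d$-dimensional position space corresponds to $d_L<d$, and the word is used in this sense below. His simulations showed clustering below a critical Stokes number $\tau$, which depends on the added-mass factor $\beta$. For heavy particles in two dimensions, a heuristic argument led him to the sufficient condition
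\begin{equation}\label{bec}
\tau\lambda^f_1\le\beta^{-2}\Big(\beta-2+2\sqrt{1-\beta+\beta^2}\Big),
\end{equation}
where $\lambda_1^f$ is the largest Lyapunov exponent of fluid elements.

Much is now known on either side of the threshold. Weak inertia is described by a slightly compressible effective flow (Balkovsky, Falkovich \& Fouxon 2001; Fouxon 2012). White-noise models yield series at small Stokes numbers and scaling laws at large ones (Duncan \emph{et al.} 2005; Bec \emph{et al.} 2008), and time correlations can be included by expanding in the Kubo number (Gustavsson \& Mehlig 2016). The effect of caustics on spatial dimensions has been worked out for $d=1$ (Meibohm \emph{et al.} 2020). The dependence on $\beta$ has been measured in turbulence (Calzavarini \emph{et al.} 2008). Bec, Gustavsson \& Mehlig (2024) review the subject. To our knowledge, the published values of the threshold in two- and three-dimensional incompressible flows all come from simulations or from approximations.

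We locate the threshold exactly in the limit $\beta\to1$. The Stokes number stays of order unity in this limit. Although the density contrast is small, the threshold cannot be found by expanding in it, since the second-order coefficient diverges well before the threshold is reached. The relevant term is a non-integer power, of the kind predicted by Derrida \& Hilhorst (1983) for positive $2\times2$ matrices and established by Genovese, Giacomin \& Greenblatt (2017); see Comets, Giacomin \& Greenblatt (2019) for a solvable continuum version. Here the matrices are $2d\times2d$, have entries of both signs, and are in general not independent. The signs are essential, because they make the amplitude of the singular term change sign. Our main tool is the tail theorem of Kesten (1973), in the form given by Guivarc'h \& Le Page (2016).

Section~\ref{model} specifies the particles and the flows, and \S\ref{local} sets up the linearised dynamics. The theorem is stated in \S\ref{threshold}, together with a heuristic explanation and explicit values for the Kraichnan flow. It is proved in \S\ref{proof}. Section~\ref{concl} lists what remains open.

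\section{Model for the particles and the carrier flow}\label{model}

The position $X$ and covelocity $V=\dot X-\beta u(X,t)$ of a particle obey
\begin{equation}\label{eom}
\dot X=\beta u(X,t)+V,\qquad \dot V=\frac{\eps\,u(X,t)-V}{\tau},\qquad \eps\equiv1-\beta .
\end{equation}
Heavy particles have $\eps>0$ and light ones $\eps<0$. This is the reduction of the Maxey \& Riley (1983) equation used by Bec (2005). It omits the history force and a term coupling the slip velocity to the strain. These need not be small when $\beta\approx1$, so our results are statements about the model (\ref{eom}).

The velocity field is divergence-free and statistically homogeneous, and belongs to one of two classes.
\begin{itemize}
\item[(R)] \emph{Renewing flows.} The restrictions of $u$ to the periods $[n,n+1)$ are independent and identically distributed. Within a period the time dependence is arbitrary. The supremum over a period of the spatial $C^4$ norm has all exponential moments.
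\item[(W)] \emph{White-noise flows.} The field is centred, Gaussian and white in time, with a smooth covariance. Its gradient along any trajectory is $\dd W/\dd t$, where $W$ is a traceless matrix Brownian motion.
\end{itemize}
Let $F(t)$ be the deformation gradient along a fluid trajectory, so that $\det F(t)=1$. We assume throughout:
\begin{itemize}
\item[(ND)] For every sufficiently small traceless matrix $S$, the path $(\e^{tS})_{0\le t\le1}$ belongs to the support of the law of $(F(t))_{0\le t\le1}$, for the uniform topology.
\end{itemize}
In class (W) this follows from the support theorem when $W$ is non-degenerate on traceless matrices, as in the Kraichnan flow. In class (R) it holds when the support of $u$ contains steady fields with a stagnation point of arbitrary small strain. Examples are Gaussian flows with finitely many Fourier modes and jointly non-degenerate $u(0)$ and $\nabla u(0)$. The modes may be frozen during each period, or may follow Ornstein--Uhlenbeck processes restarted at each period. The renewal time can be arbitrarily long compared with the turnover time.

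\section{Linearised dynamics near neutral buoyancy}\label{local}

\subsection{The tangent map}

With $\sigma=\nabla u(X,t)$, infinitesimal separations satisfy
\begin{equation}\label{tangent}
\delta\dot X=\beta\sigma\,\delta X+\delta V,\qquad \tau\,\delta\dot V=\eps\sigma\,\delta X-\delta V .
\end{equation}
Over one period they are multiplied by a matrix $M=M(\eps,V)$, with $d\times d$ blocks $M_{ij}$. It depends on the initial covelocity and on the flow during the period, seen from the initial position of the particle. By homogeneity, these shifted flows are independent and identically distributed. In class (W), $M$ depends only on $\eps$ and $W$, and we put $V=0$ in all the formulae below.

We write $|\cdot|$ for Euclidean norms, and $\lesssim$ for inequalities up to a constant independent of $\eps$. The letter $Y\ge1$ stands for a random variable with all moments finite. It depends only on the flow during the period, or fixed number of periods, under consideration, and may change from line to line. Put
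\[
\gamma=\e^{-1/\tau},\qquad \rho=|\eps|+|V| .
\]
By Gronwall's lemma, or by moment bounds for linear stochastic equations, $M^{\pm1}$ and their derivatives in $(\eps,V)$ up to order three are bounded by $Y$. In class (R) the covelocity is mapped to $\gamma V+\eps U$, where $U$ and its derivatives up to the same order are bounded by $Y$. For small $\eps$ this map contracts on average. It therefore has a unique, ergodic, stationary solution, for which
\begin{equation}\label{rho}
\E\rho^p\lesssim|\eps|^p\quad\text{for all }p>0 .
\end{equation}

Let $F=F(1)$. Solving (\ref{tangent}) gives
\begin{equation}\label{M0}
M^0\equiv M(0,0)=\begin{pmatrix}F&FB\\0&\gamma I\end{pmatrix},\qquad M_{21}=\eps AF+O(Y\rho^2),
\end{equation}
where
\[
B=\int_0^1\e^{-t/\tau}F(t)^{-1}\dd t,\qquad A=\frac1\tau\Big(\int_0^1\e^{-(1-t)/\tau}\dd F(t)\Big)F^{-1},\qquad G\equiv\gamma F^{-1}.
\]
Label successive periods by superscripts. The product $M^0_n$ of $n$ unperturbed matrices acts as
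\begin{equation}\label{Hn}
\delta X_n=F(n)(\delta X+H_n\delta V),\quad \delta V_n=\gamma^n\delta V,\qquad
H_n=\sum_{k=1}^nG_{k-1}B^{(k)},\quad G_n=G^{(1)}\cdots G^{(n)} .
\end{equation}

\subsection{Consequences of homogeneity}

Suppose that $y(x)-x$ is a smooth homogeneous random field which, together with its gradient, has all moments. The minors of its gradient are divergences of homogeneous fields and have zero mean. Each minor of $\nabla y$ thus has the same mean as for $y=x$.

Applied to the fluid flow map, this gives $\E F(t)^{-1}=I$, and hence
\begin{equation}\label{mean1}
\E G=\gamma I,\qquad \E(B+\tau G-\tau I)=0 .
\end{equation}
Applied to $x\mapsto X(n)+\tau V(n)$ with a uniform initial covelocity, it gives, for every $\eps$,
\begin{equation}\label{mean2}
\E J_n=1,\qquad J_n\equiv\det(\delta X_n+\tau\,\delta V_n),\quad \delta X_0=I,\quad\delta V_0=0 .
\end{equation}
In particular $\E\det(M_{11}+\tau M_{21})=1$ for all $\eps$ and $V$.

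In class (W) both identities follow from It\^o's formula. Indeed, homogeneity makes $\E\,\dd W_{ij}\dd W_{kl}$ symmetric in $j$ and $l$. The It\^o corrections then vanish in $\dd F^{-1}=-F^{-1}\dd W$, and in the determinant of $\delta X+\tau\delta V$, whose increment is $\dd W\,\delta X$.

\subsection{Consequences of non-degeneracy}\label{nd}

The matrices $G$, $B$ and $A$ are continuous functions of the path $F(\cdot)$. For the path $\e^{tS}$,
\begin{equation}\label{const}
G=\gamma\e^{-S},\qquad B+\tau G-\tau I=-\tau SB,\qquad A=SB/\tau ,
\end{equation}
and $B$ is invertible for small $S$. We draw three consequences.

(i) The semigroup generated by the support of $G$ contains a positive multiple of every rotation, and a matrix with a simple dominant eigenvalue. It is thus strongly irreducible and proximal, and preserves no proper convex cone. The same holds for $G^{\mathsf T}$.

(ii) For a vector $p\ne0$, neither $x\mapsto Bp+Gx$ nor $x\mapsto A^{\mathsf T}p+G^{\mathsf T}x$ has a deterministic fixed point. The case $S=0$ forces $x=\tau p$ and $x=0$ respectively, and (\ref{const}) excludes these values.

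(iii) The Zariski closure $\Gamma$ of the semigroup generated by the support of $M^0$ is a group which contains all matrices $\left(\begin{smallmatrix}g&b\\0&I\end{smallmatrix}\right)$ with $\det g=1$. To see this, differentiate $M^0$ with respect to $S$ at $S=0$. The Lie algebra of $\Gamma$ is found to contain $\left(\begin{smallmatrix}S&cS\\0&0\end{smallmatrix}\right)$, with $c=\int_0^1\tau(1-\e^{-t/\tau})\dd t<\tau$. Conjugation by the value of $M^0$ at $S=0$ replaces $c$ by $\tau(1-\gamma)+\gamma c\ne c$. The algebra therefore contains $\left(\begin{smallmatrix}S&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right)$. Commutators give upper-right blocks $S_1S_2$, which span all matrices.

Property (i) and the finiteness of all moments allow us to use three results of Guivarc'h \& Le Page (2016), for $G$ and for $G^{\mathsf T}$. Let $k(p)=\lim(\E|G_n|^p)^{1/n}$.
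\begin{itemize}
\item[(F1)] The function $\ln k$ is strictly convex for $p\ge0$. The ratio $\E|G_n^{\mathsf T}x|^p/(k(p)^n|x|^p)$ stays between two positive constants (their Theorem A).
\item[(F2)] If $k(\alpha)=1$ with $\alpha>0$, and $s_2$ denotes the second singular value, then $\E[|G_n|^{\alpha-\kappa}s_2(G_n)^\kappa]\to0$ for $\kappa>0$. This follows from the simplicity of the top Lyapunov exponent under their tilted measure, whose density on the first $n$ factors is comparable to $|G_n|^\alpha$ (their \S3).
\item[(F3)] Let $k(\alpha)=1$ with $\alpha>0$, and let $x\mapsto b+Gx$ have no deterministic fixed point, $b$ having all moments. For $\eta\ne0$ its stationary solution satisfies $\Prob(\pm\eta\cdot x>t)\sim c(\eta)t^{-\alpha}$, with the \emph{same} $c(\eta)>0$ for both signs (their Theorem C, in the case without invariant cone).
\end{itemize}
We also use Furstenberg's classical theorem (Bougerol \& Lacroix 1985, chapter III). Under (i), every fixed non-zero vector grows at the top exponent, almost surely and in the mean, the latter uniformly in its direction.

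\section{Critical Stokes number for fractal clustering}\label{threshold}

\subsection{Lyapunov exponents and main result}

Let $\lambda_1\ge\dots\ge\lambda_{2d}$ be the steady-state Lyapunov exponents of (\ref{eom}). Their sum is $-d/\tau$. The Lyapunov dimension $d_L$ is the point at which the linear interpolation of $j\mapsto\lambda_1+\dots+\lambda_j$ becomes negative (Kaplan \& Yorke 1979). The sign of $d_L-d$ is thus governed by
\[
\Sigma\equiv\lambda_1+\dots+\lambda_d .
\]
Let $\lambda_1^f\ge\dots\ge\lambda_d^f$ be the exponents of fluid elements. They sum to zero, and $\lambda_d^f<0$ by (i). Define
\begin{equation}
L(p)=\lim_{n\to\infty}\frac1n\ln\E|F(n)^{-1}|^p=\ln k(p)+\frac p\tau .
\end{equation}
Surface elements are transported by $(F^{-1})^{\mathsf T}$. Hence $L(1)$ is the growth rate of the mean length of material lines for $d=2$, and of the mean area of material surfaces for $d=3$. By (F1), $L(p)/p$ increases strictly from its limit $|\lambda_d^f|$ at $p=0$. Therefore
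\begin{equation}\label{tauc}
\tau_c\equiv\frac1{L(1)}\;<\;\tau_*\equiv\frac1{|\lambda_d^f|}.
\end{equation}
For $\tau<\tau_*$, let $\alpha$ be the positive root of
\begin{equation}\label{alpha}
L(\alpha)=\alpha/\tau ,
\end{equation}
with $\alpha=\infty$ if there is none. Then $\alpha>1$ for $\tau<\tau_c$, and $\alpha<1$ for $\tau>\tau_c$.

\begin{theorem}
Let $d\ge2$, and let the flow be of class (R) or (W) and satisfy (ND). Fix $\tau$ and let $\eps=1-\beta$ tend to zero from either side.

(a) If $\tau<\tau_*$ and $\tau\ne\tau_c$, then
\[
\Sigma\sim K\,\Phi(|\eps|),\qquad
\Phi(t)=\begin{cases}t^\alpha,&\alpha<2,\\ t^2\ln(1/t),&\alpha=2,\\ t^2,&\alpha>2.\end{cases}
\]
The constant $K$ does not depend on the sign of $\eps$. For $\tau<\tau_c$ one has $K<0$ and $d_L-d\sim\tau_*\Sigma$. For $\tau>\tau_c$ one has $K>0$ and $d_L-d\sim\tau\Sigma$.

(b) If $\tau>\tau_*$, then $\liminf\Sigma>0$.
\end{theorem}

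Thus, for each $\tau\notin\{\tau_c,\tau_*\}$ and all $\beta\ne1$ close enough to $1$, \emph{the particles cluster if and only if $\tau<\tau_c$}. In particular, the boundary of the clustering region in the $(\beta,\tau)$ plane accumulates at the point $(1,\tau_c)$ from both sides.

In two dimensions $\tau_*=1/\lambda_1^f$, and the right-hand side of (\ref{bec}) tends to $1$ as $\beta\to1$. For any $\tau$ between $\tau_c$ and $\tau_*$, slightly heavy particles therefore satisfy (\ref{bec}) and yet have $d_L>2$. So (\ref{bec}) is not sufficient for clustering in any flow of our class. The typical stretching rate in it must be replaced by the growth rate of the mean length.

\subsection{A heuristic picture}

The following argument explains the result, but is not part of the proof. The gradient of the covelocity is fed at a rate of order $\eps$, damped at the rate $1/\tau$, and stretched by $F^{-1}$. This balance produces a power-law tail with the exponent (\ref{alpha}), as it does for polymer extensions (Balkovsky, Fouxon \& Lebedev 2000; Chertkov 2000).

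Rare bursts of stretching thus bring the gradient to order unity. They act along a single direction and multiply the volume of a small cloud by $|1+y|$. They occur at a rate proportional to $|\eps|^\alpha|y|^{-1-\alpha}\dd y$, the two signs of $y$ being equally likely. Values $y<-1$ correspond to passage through a caustic. The resulting growth rate of the logarithm of the volume is proportional to $|\eps|^\alpha$ times
\begin{equation}\label{cot}
\int_0^\infty\ln|1-y^2|\,\frac{\dd y}{y^{1+\alpha}}=\frac\pi\alpha\cot\frac{\pi\alpha}2,\qquad0<\alpha<2 .
\end{equation}
Weak bursts compress the cloud on average and strong ones dilute it. The two effects cancel at $\alpha=1$.

\subsection{Explicit values in the Kraichnan flow}

In the isotropic white-noise flow,
\[
\E\,\dd W_{ij}\dd W_{kl}=2D\big[(d+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}\big]\dd t .
\]
The norm of a surface element is a geometric Brownian motion. It\^o's formula gives $L(p)=\lambda p(1+p/d)$, with $\lambda=Dd(d-1)=\lambda_1^f=|\lambda_d^f|$. In terms of $\mathit{St}=\lambda\tau$,
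\begin{equation}
\alpha=d\,\frac{1-\mathit{St}}{\mathit{St}},\qquad \mathit{St}_c=\frac d{d+1}.
\end{equation}
The threshold is $2/3$ in two dimensions and $3/4$ in three.

For $\mathit{St}<d/(d+2)$, that is $\alpha>2$, the amplitude is explicit too. Let $\eps z$ be the gradient of the covelocity to first order, and put $y=\tau z-I$. Then $\dd y=-(y+I)\dd t/\tau-y\,\dd W$, and the first-order part of $\dd J/J$ is $-\eps\tr(y\,\dd W)$. Formula (\ref{K2}) below gives $K=-q/2$, where $q\,\dd t=\E(\tr y\,\dd W)^2$.

Let $m_1=\E\tr yy^{\mathsf T}$, $m_2=\E\tr y^2$ and $m_3=\E(\tr y)^2$. Then $q=2D[(d+1)m_1-m_2-m_3]$. Since $\E y=-I$, stationarity and It\^o's formula yield
\[
2(m_1-d)=\tau L(2)m_1,\qquad 2(m_2-d)=2(m_3-d^2)=\tau q .
\]
Solving these equations gives
\begin{equation}\label{explicit}
d-d_L\sim(1-\beta)^2\,\frac{d(d+1)(d+2)\,\mathit{St}}{\big[d-(d+2)\mathit{St}\big]\big[d(d-1)+2\,\mathit{St}\big]} .
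\end{equation}
This coefficient diverges at $\mathit{St}=d/(d+2)$, strictly below the threshold.

\section{Statistics of tangent planes and proof of the theorem}\label{proof}

Represent a $d$-plane in phase space by the exterior product $w$ of the columns of a $2d\times d$ matrix $\binom{\delta X}{\delta V}$. We write $Mw$ for the induced action. Let $w_0$ be the unit vector representing the plane $\delta V=0$, so that $M^0w_0=w_0$. Let $r(w)$ be the sine of the angle between $w$ and $w_0$. Planes near $w_0$ are graphs $\binom IZ$, and $r\sim|Z|$ as $Z\to0$.

Start from the stationary $V$ and an independent, isotropically distributed plane. Time averages of the law of the Markov chain $(V,w)$ have a stationary limit point, which we call the steady state. The isotropic average of $\ln|Nw|$ differs from $\ln|{\wedge^d}N|$ by an amount bounded uniformly in $N$. The steady state therefore satisfies Furstenberg's formula
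\begin{equation}\label{furst}
\Sigma=\E\ln\big(|Mw|/|w|\big).
\end{equation}
In \S\S\ref{attr}--\ref{dim} we assume $\tau<\tau_*$.

\subsection{Attraction towards the plane $\delta V=0$}\label{attr}

For $0<s<\alpha$, $\E|G_n|^s$ decays exponentially. Hence $H_n$ converges to a matrix $H$ with finite moments of order $s$. It satisfies $H=B+GH'$, where $H'$ is a copy of $H$ independent of the first period. Define the random linear form
\[
\omega(w)=\det(\delta X+H\,\delta V).
\]
By (\ref{Hn}), $\omega(w)=\omega^{(n)}(M_n^0w)$, where $\omega^{(n)}$ is a copy of $\omega$ independent of the first $n$ periods.

\begin{lemma}\label{l1}
(a) Every proper algebraic set of matrices has zero probability under the law of $H$.

(b) For $0<s<\alpha$ there is an $n$ such that $\E\,r(M^0_nw)^s\le\frac12r(w)^s$ for all planes $w$.

(c) There is $\kappa_0>0$ such that $\E|\omega(w)|^{-\kappa_0}\le2|w|^{-\kappa_0}$ for all planes $w$.

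(d) In the steady state, $\E\,r^s\lesssim|\eps|^s$ for $0<s<\alpha$.
\end{lemma}

\begin{proof}
(a) We use Furstenberg's maximal-mass argument. Suppose the claim fails, and consider the irreducible algebraic sets of least dimension that have positive mass. Distinct ones intersect in null sets, so the largest mass is attained by finitely many of them. By $H=B+GH'$, their union is invariant under almost every map $H\mapsto B+GH$, and hence under $\Gamma$. This is impossible, because by (iii) $\Gamma$ contains all translations of $H$.

(b) The action of $M^0$ on $\wedge^d\mathbb R^{2d}/\mathbb Rw_0$ is block triangular. Its diagonal blocks are copies of $\gamma^j\wedge^{d-j}F$, with $1\le j\le d$, whose top exponents are at most $j(|\lambda_d^f|-1/\tau)<0$. The component of $M_n^0w$ along $w_0$ is $\det(\delta X+H_n\delta V)$. Consequently, if $w_k\to w$ and $n_k\to\infty$, then $M^0_{n_k}w_k\to\omega(w)w_0$ almost surely, and $\omega(w)\ne0$ by (a). By compactness,
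\[
u_n\equiv\sup_w\E\,r(M_n^0w)^s\to0 .
\]

Choose $m$ with $\E|G_m|^s<1/4$. Near $w_0$, the matrix $M^0_m$ maps $Z$ to $Z(I+H_mZ)^{-1}G_m$, while $r(M_m^0w)\le Yr(w)$ everywhere. By dominated convergence, the required inequality holds with $n=m$ on some neighbourhood $r\le\delta$. Decomposing according to the first exit from it gives, for every $w$,
\[
\E\,r(M^0_{km}w)^s\le r(w)^s\Big[2^{-k}+\delta^{-s}\sum_{j=0}^k2^{-j}u_{(k-j)m}\Big].
\]
The bracket tends to zero as $k\to\infty$.

(c) Take $s<\min(1,\alpha)$ and $n$ as in (b). Put $f(w)=|w|^{-\kappa_0}(1+r(w)^s)$, with $\kappa_0\le1$. Since $w_0$ is fixed, $|w|/|M_n^0w|\le1+Yr(w)$. For $|w|=1$ it follows that
\[
\E f(M_n^0w)\le1+\tfrac12r^s+2\kappa_0\,r\,\E Y\le f(w)
\]
if $\kappa_0$ is small. Iterate, and apply Fatou's lemma to $|M^0_{kn}w|\to|\omega(w)|$.

(d) After $n$ periods of the perturbed dynamics, $r$ is at most $r(M_n^0w)+Y\rho$. Stationarity, (b) and (\ref{rho}) give $\E r^s\le\frac34\E r^s+O(|\eps|^s)$.
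\end{proof}

Fix $\kappa>0$ with $2\kappa<\kappa_0$ and $2d\kappa<\alpha$. We shall use the inequality
\begin{equation}\label{log}
\big|\ln|a|-\ln|b|\big|\lesssim\big(|a-b|/\min(|a|,|b|)\big)^\kappa .
\end{equation}
Together with Lemma~\ref{l1}(c), it shows that $\psi(w)\equiv\E\ln|\omega(w)|$ is bounded and $\kappa$-H\"older on unit vectors representing planes. Moreover $\E\psi(M^0w)=\psi(w)$. Since $\psi(w)-\ln|w|$ is a bounded function of the plane, (\ref{furst}) and stationarity give
\begin{equation}\label{main}
\Sigma=\E\big[\psi(Mw)-\psi(M^0w)\big],\qquad |\psi(Mw)-\psi(M^0w)|\le Y\rho^\kappa .
\end{equation}

\subsection{Anomalous scaling of $\psi$}\label{scal}

In this subsection and the next, $0<\alpha\le2$ and $\alpha\ne1$. Put $\chi=1$ if $\alpha>1$, and $\chi=0$ otherwise. When $\chi=1$, (\ref{mean1}) gives $\E H=\tau I$. We may therefore write
\[
\psi\tbinom IZ=\chi\tau\tr Z+g(Z),\qquad g(Z)=\E\big[\ln|\det(I+HZ)|-\chi\tr HZ\big].
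\]

\begin{lemma}\label{l2}
(a) For small $R$ and $|Z|,|Z'|\le R$, one has $|g(Z)-g(Z')|\lesssim\Phi(R)\,(|Z-Z'|/R)^\kappa$.

(b) As $t\to0^+$, $g(tZ)/\Phi(t)$ converges locally uniformly to a function $g_*(Z)$. This function is even, homogeneous of degree $\alpha$, and satisfies $g_*(Z)=\E g_*(ZG)$.

(c) For $Z\ne0$, the ratio $(-1)^\chi g_*(Z)/|Z|^\alpha$ lies between two positive constants.
\end{lemma}

\begin{proof}
\emph{Tails.} By (ii) and (F3), applied to each column, $\Prob(|H|>t)\lesssim t^{-\alpha}$. By Lemma~\ref{l1}(a) and compactness, there is $c>0$ such that $\Prob\big(|a+bH|\ge c(|a|+|b|)\big)\ge1/2$ for all matrices $a,b$. Apply this to $H=H_n+G_nH'$ at the first time at which $|H_n|+|G_n|>t$. We obtain
\begin{equation}\label{max}
\Prob\big(\sup\nolimits_n(|H_n|+|G_n|)>t\big)\lesssim t^{-\alpha}.
\end{equation}

Let $\mathcal N(t)=\sum_{n\ge0}\Prob(|G_n|>t)$, and fix $0<s<\alpha$. Markov's inequality gives $\mathcal N(t)\lesssim t^{-s}$. Restarting at the first passage above $t$, we get
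\[
\mathcal N(t)\lesssim\E[(G^*/t)^s;\,G^*>t],\qquad G^*=\sup\nolimits_n|G_n| .
\]
With (\ref{max}) this shows that $\mathcal N(t)\lesssim t^{-\alpha}$ for all $t>0$.

\emph{Small determinants.} Choose $c_0>0$ such that $|\det(I+N)|\ge1/2$ whenever $|N|\le2c_0$. Let $w=\binom IZ$ with $|Z|\le R$, and let $T$ be the first $n$ for which $|H_n|R>c_0$. If $|\det(I+HZ)|<1/2$, then $T<\infty$.

Recall that $|M_n^0w|\ge|\det(I+H_nZ)|$. If $|H_T|R\le2c_0$, then $|M_T^0w|\ge1/2$. Otherwise $|G_{T-1}|Y^{(T)}R>c_0$, and $|M_T^0w|\ge1/(2Y^{(T)})$ because $|M^0_{T-1}w|\ge1/2$. Here $Y^{(n)}$ bounds $B$ and $\wedge^d(M^0)^{-1}$ in period $n$. Applying Lemma~\ref{l1}(c) after time $T$ yields, for $\delta<1/2$,
\begin{equation}\label{small}
\Prob\big(|\det(I+HZ)|<\delta\big)\lesssim\delta^{\kappa_0}\Big\{\Prob(T<\infty)+\E\Big[Y^{\kappa_0}\mathcal N\Big(\frac{c_0}{RY}\Big)\Big]\Big\}\lesssim\delta^{\kappa_0}R^\alpha .
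\end{equation}

\emph{Proof of (a).} Put $\theta=|Z-Z'|/R$. On the event $|H|R\le c_0$, the two integrands defining $g$ differ by $O(\theta(|H|R)^{1+\chi})$. This contributes $O(\theta\Phi(R))$.

On the complementary event $\mathcal E$, the trace term contributes $O(\chi\theta R^\alpha)$, and the determinants differ by $O(\theta(|H|R)^d)$. Let $\mu$ be the smaller of their moduli. By (\ref{log}) and the Cauchy--Schwarz inequality, the logarithms contribute at most a constant times
\[
\theta^\kappa\,\E[(|H|R)^{2d\kappa};\mathcal E]^{1/2}\,\E[\mu^{-2\kappa};\mathcal E]^{1/2}\lesssim\theta^\kappa R^\alpha .
\]
The last step uses the tail of $H$ and (\ref{small}).

\emph{Rank one.} For $Z=p\eta^{\mathsf T}\ne0$ we have $\det(I+tHZ)=1+ty$, with $y=\eta\cdot Hp$. By (F3), $\Prob(\pm y>x)\sim cx^{-\alpha}$ with $c>0$. For $\alpha<2$, the law of $ty$ multiplied by $t^{-\alpha}$ converges away from the origin to $c\alpha|x|^{-1-\alpha}\dd x$. We integrate $\ln|1+x|-\chi x$ against it. The tail bound controls the neighbourhoods of $0$ and $\infty$, and (\ref{small}) controls that of $-1$. By (\ref{cot}),
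\begin{equation}\label{rank1}
g(tZ)/t^\alpha\to c\pi\cot(\pi\alpha/2).
\end{equation}
For $\alpha=2$, the same bounds give $g(tZ)=-\frac12t^2\E[y^2;|ty|<\frac12]+O(t^2)\sim-2c\,\Phi(t)$. In both cases the limit is non-zero and has the sign $(-1)^\chi$.

\emph{General $Z$.} By (a), the functions $g(t\,\cdot)/\Phi(t)$ are locally equicontinuous, and they vanish at the origin. Any subsequential limit $g_*$ satisfies
\begin{equation}\label{holder}
|g_*(Z)-g_*(Z')|\lesssim R^{\alpha-\kappa}|Z-Z'|^\kappa\qquad(|Z|,|Z'|\le R,\ R>0).
\end{equation}
The matrix $M^0$ maps $Z$ to $Z^0=Z(I+BZ)^{-1}G$. In the identity $\psi(w)=\E\psi(M^0w)$ we may discard the event $Y>|Z|^{-b}$, for any small $b>0$, at a cost smaller than every power of $|Z|$. On the remaining event, expansion and (\ref{mean1}) give
\[
g(Z)=\E\big[g(Z^0);\,Y\le|Z|^{-b}\big]+O(|Z|^{1+\chi}).
\]
Since $t^{1+\chi}=o(\Phi(t))$, dominated convergence yields $g_*(Z)=\E g_*(ZG)$.

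Let $\hat G_n$ be a best rank-one approximation of $G_n$. By (\ref{holder}) and (F2),
\[
g_*(Z)=\E g_*(ZG_n)=\lim_{n\to\infty}\E g_*(Z\hat G_n).
\]
So $g_*$ is determined by its values on rank-one matrices, which were found above. The limit is therefore unique, even and homogeneous, which proves (b).

By continuity and compactness, $(-1)^\chi g_*(Z)\gtrsim|Z|^\alpha$ on rank-one matrices. By (F1) and (F2), $\E|Z\hat G_n|^\alpha\gtrsim|Z|^\alpha+o(1)$. This gives the lower bound in (c), and (\ref{holder}) gives the upper bound.
\end{proof}

\subsection{The singular range $\alpha\le2$}

Take $0<a<\kappa/\alpha$, and $b>0$ small compared with $a$. Let
\[
\mathcal G=\{r\le|\eps|^a,\ \rho\le|\eps|^{1/2},\ Y\le|\eps|^{-b}\}.
\]
By Lemma~\ref{l1}(d), $\Prob(\mathcal G^c)\lesssim|\eps|^{(1-a)s}$ for every $s<\alpha$. H\"older's inequality and (\ref{rho}) then show that $Y\rho^\kappa$ and $Y\rho$ have integrals $o(|\eps|^\alpha)$ over $\mathcal G^c$. We may thus restrict (\ref{main}) to $\mathcal G$.

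On $\mathcal G$, the matrix $M$ maps $Z$ to $Z^\eps=(M_{21}+M_{22}Z)(M_{11}+M_{12}Z)^{-1}$. By (\ref{M0}),
\begin{equation}\label{step}
Z^\eps-Z^0=\eps A+O\big(Y\rho(\rho+|Z|)\big).
\end{equation}
Furthermore $\psi(Mw)-\psi(M^0w)=g(Z^\eps)-g(Z^0)+\Delta$, where
\[
\Delta=\ln\left|\frac{\det(M_{11}+M_{12}Z)}{\det(I+BZ)}\right|+\chi\tau\tr(Z^\eps-Z^0).
\]
If $\alpha<1$, the bound $|\Delta|\le Y\rho$ makes this term negligible. If $\alpha>1$, then
\[
\Delta=\tr(F^{-1}M_{11})-d+\tau\eps\tr A+O\big(Y\rho(\rho+|Z|)\big)=\det(M_{11}+\tau M_{21})-1+O\big(Y\rho(\rho+|Z|)\big).
\]
The leading part is $O(Y\rho)$ and has zero mean by (\ref{mean2}). The remainder has mean $O(\eps^2)$. In both cases,
\[
\Sigma=\E\big[g(Z^\eps)-g(Z^0);\,\mathcal G\big]+o(\Phi(|\eps|)).
\]

The variables $Z/\eps$ are tight by Lemma~\ref{l1}(d). By (\ref{step}), they converge in law to the unique stationary solution $z$ of
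\begin{equation}\label{z}
z\mapsto A+zG .
\end{equation}
Lemma~\ref{l2}(a), with $R=Y(\rho+|Z|)$, gives
\[
\frac{|g(Z^\eps)-g(Z^0)|}{\Phi(|\eps|)}\le Y\Big(\frac\rho{|\eps|}\Big)^\kappa\Big(\frac{\rho+|Z|}{|\eps|}\Big)^{\alpha-\kappa}.
\]
Because $\alpha-\kappa<\alpha$, the right-hand side is uniformly integrable on $\mathcal G$. Lemma~\ref{l2}(b) now yields, for both signs of $\eps$,
\begin{equation}\label{K}
\frac\Sigma{\Phi(|\eps|)}\to K=\E\big[g_*(A+zG)-g_*(zG)\big],
\end{equation}
with $z$ independent of $(A,G)$. This has the form of the constants in the implicit renewal theory of Goldie (1991).

To find the sign of $K$, let $z_n$ solve (\ref{z}) with $z_0=0$. Since $\E g_*(z_nG)=\E g_*(z_n)$, the bound (\ref{holder}) gives $\E g_*(z_{n+1})-\E g_*(z_n)\to K$. Hence $K=\lim n^{-1}\E g_*(z_n)$.

The stationary solution at time $n$ is $z_n+zG_n$, and $\Prob(|zG_n|>1)\lesssim\vartheta^n$ for some $\vartheta<1$. By (ii) and (F3), applied to a row of $z$,
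\[
\Prob(|z_n|>t)\ge c\,t^{-\alpha}-O(\vartheta^n)\qquad(t\ge1).
\]
Integrating up to $t=\vartheta^{-n/(2\alpha)}$ gives $\E|z_n|^\alpha\gtrsim n$ for large $n$. By Lemma~\ref{l2}(c), $K>0$ if $\alpha<1$, and $K<0$ if $1<\alpha\le2$.

\subsection{The regular range $\alpha>2$}

Let $\ell(w)$ be the sum of $\ln|w|$ and a smooth function of the plane, chosen so that $\ell=\ln|\det(\delta X+\tau\delta V)|$ near $w_0$. Extend the coordinate $Z$ smoothly to all planes by a cut-off. Then $\Sigma=\E\Psi(\eps,V,w)$, where $\Psi$ is the average of $\ell(Mw)-\ell(w)$ over one period of the flow. It has bounded derivatives up to order three.

Before averaging, the first-order Taylor term at $(0,0,w_0)$ is
\[
\eps\zeta+\tr[(B+\tau G-\tau I)Z],\qquad \zeta=\partial_\eps\det(M_{11}+\tau M_{21})\big|_{\eps=0,V=0}.
\]
There is no term in $V$, because $M_{21}=0$ and $\det M_{11}=1$ when $\eps=0$. The first-order term has zero mean by (\ref{mean1}) and (\ref{mean2}). Hence, for $2<s<\min(3,\alpha)$,
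\[
\Psi=Q(\eps,V,Z)+O((\rho+r)^s),
\]
where $Q$ is a quadratic form. The pair $(V,Z)/\eps$ converges in law to the stationary solution $(v,z)$ of its linearised recursion, whose $z$-part is (\ref{z}). Lemma~\ref{l1}(d) then gives $\Sigma/\eps^2\to K=\E Q(1,v,z)$.

To evaluate $K$, start from $V=0$ and $w=w_0$, and expand at fixed $n$:
\[
J_n=1+\eps a_n+\eps^2b_n+O(Y|\eps|^3).
\]
By (\ref{mean2}), $\E a_n=\E b_n=0$. The coefficient of $\eps^2$ in the mean of $\ell$ after $n$ periods is thus $-\frac12\E a_n^2$. Computed period by period, the same coefficient is $\sum_{k<n}\E Q(1,v_k,z_k)$, where $(v_k,z_k)$ solves the linearised recursion from zero. As $\alpha>2$, its second moments converge to the stationary ones. Hence $K=-\lim\E a_n^2/(2n)$.

The increments of $a_n$ are the first-order terms displayed above, and they are martingale differences. Therefore
\begin{equation}\label{K2}
K=-\tfrac12\,\E\big(\zeta+\tr[(B+\tau G-\tau I)z]\big)^2 .
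\end{equation}

Suppose that this vanishes. By (ii), $z$ is not deterministic, and it is independent of the current period. Subtracting two of its values gives a fixed $Z\ne0$ with $\tr[(B+\tau G-\tau I)Z]=0$ almost surely. By (\ref{const}), $\tr(SBZ)=0$ for all small traceless $S$. Here $B=b_0I-b_1S+O(|S|^2)$ with $b_0,b_1>0$. The first order in $S$ forces $Z=cI$, and the second forces $c=0$. This contradiction proves that $K<0$.

\subsection{The Lyapunov dimension}\label{dim}

Repeat the construction of the steady state with an isotropic $(d-1)$-plane inside $w$. As $\eps\to0$, the plane $w$ tends to $w_0$ in probability. Every limit law of the smaller plane is then stationary for the action of $F$ on hyperplanes of $\mathbb R^d$. By Furstenberg's theorem, $\lambda_1+\dots+\lambda_{d-1}\to|\lambda_d^f|$. Since $\Sigma\to0$, it follows that $\lambda_d\to-1/\tau_*$.

The sum $\lambda_1+\dots+\lambda_{d+1}$ is an infimum of finite-time averages, so it is upper semicontinuous at $\eps=0$. This gives $\limsup\lambda_{d+1}\le-1/\tau$. The sum rule gives $\lambda_{d+1}\ge-1/\tau-\Sigma/d$. Thus $\lambda_{d+1}\to-1/\tau$.

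For small $\eps$, $d_L-d$ equals $\Sigma/|\lambda_d|$ if $\Sigma<0$, and $\Sigma/|\lambda_{d+1}|$ if $\Sigma>0$. This completes the proof of part (a).

\subsection{Large Stokes numbers}

Let $\tau>\tau_*$, so that the top exponent of $G$ is $c_*=|\lambda_d^f|-1/\tau>0$. Along any sequence $\eps\to0$, extract a limit $\nu$ of the steady-state law of $w$. It is stationary for $M^0$.

By Furstenberg \& Kifer (1983), $n^{-1}\ln|M_n^0w|$ has a non-random almost sure limit $\Lambda(w)$ for each fixed $w$. Moreover, the vectors with $\Lambda<c_*$ form, with zero, a linear subspace $\mathcal L$ invariant under the support of $M^0$, and hence under $\Gamma$. By (\ref{furst}) and the ergodic theorem, $\Sigma\to\int\Lambda\,\dd\nu$.

We first show that $\Lambda(w)\ge c_*$ for every plane other than $w_0$. Such a plane can be written
\[
w=x_1\wedge\dots\wedge x_{d-j}\wedge(y_1+p_1)\wedge\dots\wedge(y_j+p_j),\qquad j\ge1,
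\]
with the $x_i,y_i$ in position space and the $p_i$ independent covelocity vectors. By (iii), $\Gamma$ changes the $y_i$ at will. If $w\in\mathcal L$, multilinearity therefore puts in $\mathcal L$ the product of $p_1$ with a non-zero $(d-1)$-vector of position space. The image of this product has a component growing at the rate $\lambda_1^f+\dots+\lambda_{d-1}^f-1/\tau=c_*$, which is a contradiction.

Since $\Lambda(w_0)=0$, it remains to exclude $\nu=\delta_{w_0}$. Suppose, then, that $r\to0$ in probability.

We claim that $r/|\eps|\to\infty$ in probability. Otherwise the laws of $Z/\eps$ have a non-zero vague limit. By (\ref{step}) and Fatou's lemma, this finite measure dominates its image under (\ref{z}). The two have the same mass, so it is stationary. Normalise it, and drive two independent samples $z,z'$ with the same flow. Their difference $(z-z')G_n$ is tight, but tends to infinity unless $z=z'$. The measure is thus concentrated at a fixed point, contrary to (ii).

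Now choose $n$ such that $\E\ln(|ZG_n|/|Z|)\ge1$ for all $Z\ne0$, which is possible because $c_*>0$. Consider the increment of $\ln(r+|\eps|)$ over $n$ periods. Its modulus is at most $\ln(Y\rho/|\eps|)$, so it is uniformly integrable. Since $|\eps|\ll r\ll1$ in probability, it differs from $\ln(|ZG_n|/|Z|)$ by a term tending to zero in probability. Its mean is therefore positive for small $\eps$, whereas stationarity makes it zero. This contradiction proves part (b). \qed

\section{Concluding remarks}\label{concl}

Near neutral buoyancy, the clustering threshold of the model (\ref{eom}) is fixed by a single property of the carrier flow, the growth rate of the mean area of material hypersurfaces. This rate can be measured with tracers alone. It exceeds the typical stretching rate because of fluctuations, and this is why the estimate (\ref{bec}), built on a Lyapunov exponent, places the threshold too high. The theorem also shows that the dimension deficit is not analytic in the density contrast over a whole range of Stokes numbers around the threshold.

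The result has definite limits. It is asymptotic as $\beta\to1$ at fixed $\tau$, and we have not proved uniformity in $\tau$. It does not give the sign of $\Sigma$ at $\tau_c$ itself, nor at the single value $\tau_*$. It concerns the Lyapunov dimension rather than the full multifractal spectrum, and it does not locate the threshold for very heavy particles.

The Ornstein--Uhlenbeck flow simulated by Bec (2005) is covered only when it is restarted periodically. His phase diagram shows a jump of the threshold at $\beta=1$, whereas the two one-sided limits coincide in our flows. We expect (\ref{tauc}) to give the threshold without renewal too. A proof would require versions of (F2) and (F3) for the Markov process formed by the velocity field seen from a fluid element.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Balkovsky, E., Falkovich, G. \& Fouxon, A. 2001 Intermittent distribution of inertial particles in turbulent flows. \emph{Phys. Rev. Lett.} \textbf{86}, 2790.

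Balkovsky, E., Fouxon, A. \& Lebedev, V. 2000 Turbulent dynamics of polymer solutions. \emph{Phys. Rev. Lett.} \textbf{84}, 4765.

Bec, J. 2003 Fractal clustering of inertial particles in random flows. \emph{Phys. Fluids} \textbf{15}, L81.

Bec, J. 2005 Multifractal concentrations of inertial particles in smooth random flows. \emph{J. Fluid Mech.} \textbf{528}, 255 (arXiv:nlin/0402024).

Bec, J., Cencini, M., Hillerbrand, R. \& Turitsyn, K. 2008 Stochastic suspensions of heavy particles. \emph{Physica D} \textbf{237}, 2037.

Bec, J., Gustavsson, K. \& Mehlig, B. 2024 Statistical models for the dynamics of heavy particles in turbulence. \emph{Annu. Rev. Fluid Mech.} \textbf{56}, 189.

Bougerol, P. \& Lacroix, J. 1985 \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser.

Calzavarini, E., Kerscher, M., Lohse, D. \& Toschi, F. 2008 Dimensionality and morphology of particle and bubble clusters in turbulent flow. \emph{J. Fluid Mech.} \textbf{607}, 13.

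Chertkov, M. 2000 Polymer stretching by turbulence. \emph{Phys. Rev. Lett.} \textbf{84}, 4761.

Comets, F., Giacomin, G. \& Greenblatt, R. L. 2019 Continuum limit of random matrix products in statistical mechanics of disordered systems. \emph{Commun. Math. Phys.} \textbf{369}, 171.

Derrida, B. \& Hilhorst, H. J. 1983 Singular behaviour of certain infinite products of random $2\times2$ matrices. \emph{J. Phys. A} \textbf{16}, 2641.

Duncan, K., Mehlig, B., \"Ostlund, S. \& Wilkinson, M. 2005 Clustering by mixing flows. \emph{Phys. Rev. Lett.} \textbf{95}, 240602.

Fouxon, I. 2012 Distribution of particles and bubbles in turbulence at a small Stokes number. \emph{Phys. Rev. Lett.} \textbf{108}, 134502.

Furstenberg, H. \& Kifer, Y. 1983 Random matrix products and measures on projective spaces. \emph{Israel J. Math.} \textbf{46}, 12.

Genovese, G., Giacomin, G. \& Greenblatt, R. L. 2017 Singular behavior of the leading Lyapunov exponent of a product of random $2\times2$ matrices. \emph{Commun. Math. Phys.} \textbf{351}, 923.

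Goldie, C. M. 1991 Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} \textbf{1}, 126.

Guivarc'h, Y. \& Le Page, \'E. 2016 Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52}, 503 (arXiv:1204.6004).

Gustavsson, K. \& Mehlig, B. 2016 Statistical models for spatial patterns of heavy particles in turbulence. \emph{Adv. Phys.} \textbf{65}, 1.

Kaplan, J. L. \& Yorke, J. A. 1979 Chaotic behavior of multidimensional difference equations. \emph{Lecture Notes in Math.} \textbf{730}, 204.

Kesten, H. 1973 Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131}, 207.

Maxey, M. R. \& Riley, J. J. 1983 Equation of motion for a small rigid sphere in a nonuniform flow. \emph{Phys. Fluids} \textbf{26}, 883.

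Meibohm, J., Gustavsson, K., Bec, J. \& Mehlig, B. 2020 Fractal catastrophes. \emph{New J. Phys.} \textbf{22}, 013033.

\endgroup
\end{document}
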